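# Sharp Guarantees for Long-term Fairness in Dynamic Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online resource allocation under horizon-fairness, where the $\alpha$-fairness criterion is applied to utilities averaged over $T$ timeslots. Si Salem, Iosifidis and Neglia obtained vanishing regret when the benchmark's utilities have sublinear budgeted or partitioned severity. For nonnegative utilities, we show that the deciding quantity is a weaker one: the drift $\mathbb S_T$ of the agents' shares of the benchmark's cumulative utility. We give a policy with regret $O(1/\sqrt T+(\mathbb S_T/T)\log(2+T/\mathbb S_T))$ that also retains the earlier guarantee. This rate is optimal, including the logarithm. A policy that succeeds under zero drift cannot succeed on any trajectory of linear drift. For utilities of either sign, a second policy attains the optimal rate $O(1/\sqrt T+\mathbb D_T/T)$, where $\mathbb D_T$ is the largest partial sum of the perturbations. Against an unrestricted adversary, the first policy attains the best approximation factor that is independent of the number of agents.

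## 1 Introduction

Caches, radio links and servers are shared by agents whose demands are revealed only after resources have been committed. These agents usually care about the service they accumulate, so it is natural to evaluate fairness on time-averaged utilities. The resulting objective is not additive over time, and standard online convex optimization (OCO) does not apply directly.

Si Salem, Iosifidis and Neglia [1] proved that vanishing regret is impossible for this objective in general. Their main result [1, Theorem 2] is that the online horizon-fair (OHF) policy has regret
$$O\big(1/\sqrt T+\min\{\mathbb V_T,\mathbb W_T\}/T\big),$$
where $\mathbb V_T$ and $\mathbb W_T$ measure how much the benchmark's utilities deviate from their average. Both measures are linear in $T$ even when the system's load merely grows steadily. This raises two questions: which restriction on the adversary is really needed, and what is the optimal regret under it?

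### 1.1 Contributions

1. **The threshold.** For nonnegative utilities, sublinear *share drift* $\mathbb S_T$ suffices for vanishing regret (Theorem 2). No larger class of benchmark trajectories can be handled by one policy (Theorem 1).
2. **The optimal rate.** Our *self-normalized horizon-fair* (SHF) policy replaces $\min\{\mathbb V_T,\mathbb W_T\}$ by $\min\{\mathbb V_T,\mathbb W_T,\mathbb S_T\log(2+T/\mathbb S_T)\}$. Each of the three terms is optimal up to a constant (Theorem 3).
3. **Partial sums in place of absolute sums.** For utilities of either sign, our *multi-scale horizon-fair* (MHF) policy replaces the sum $\mathbb V_T$ of the perturbations' norms by the largest norm $\mathbb D_T$ of a partial sum. No logarithm is lost, and the rate is optimal (Theorem 4).
4. **Unrestricted adversaries.** For $\alpha<1$, SHF simultaneously attains the approximation factor of Sinha et al. [2]. We show that this factor cannot be improved, which closes the gap between their bounds (Theorem 5).

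Both policies are efficient, and neither needs the horizon or any of the severity measures.

### 1.2 Outline of Paper

Section 2 reviews earlier work and Section 3 fixes the model. Section 4 presents the adversarial model and SHF. Section 5 treats signed utilities and unrestricted adversaries, and Section 6 concludes. The proofs are in the appendices.

## 2 Literature Review

### 2.1 Fairness in Dynamic Resource Allocation

Aslan et al. [3] extend [1] with predictions and two-sided fairness, under the same severity conditions. Sinha et al. [2] remove all restrictions for $\alpha<1$, at the price of an approximation factor $(1-\alpha)^{-(1-\alpha)}$. Their policy weights each agent by its cumulative utility raised to the power $-\alpha$, and SHF is a normalized version of this idea. Table 1 compares these results with ours.

| Policy | Regret against the exact benchmark | Unrestricted adversary, $\alpha<1$ |
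|---|---|---|
| OHF [1] | $T^{-1/2}+\min\{\mathbb V_T,\mathbb W_T\}/T$ | not given |
| Sinha et al. [2] | not given | factor $(1-\alpha)^{-(1-\alpha)}$ |
| SHF | $T^{-1/2}+\min\{\mathbb V_T,\mathbb W_T,\mathbb S_T\log(2+T/\mathbb S_T)\}/T$ | same factor, shown optimal |
| MHF | $T^{-1/2}+\mathbb D_T/T$ | not given |

*Table 1. Guarantees when utilities are revealed after the allocation.*

When items are observed *before* they are allocated, Liao et al. [4] and Yang et al. [5] give guarantees under several input models. In that setting, the constant in Theorem 5 comes from online matching with concave returns [6]; see also [7, 8]. Its hard instance is a weighted upper-triangular one, following [9, 6]. The new parts of Theorem 5 are its transfer to the static benchmark and its compatibility with Theorem 2.

### 2.2 Online Learning

Linearizing a concave objective through its conjugate follows Agrawal and Devanur [10] and [1]. Closest in spirit to $\mathbb D_T$ is the work of Braverman et al. [11, 12] on learning with a budget. They compare against experts whose cumulative spending stays near a pacing schedule, in earth mover's or Kolmogorov distance. In our problem the objective is nonlinear, and the reference trajectory is itself unknown until the end.

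We also borrow three standard devices: the be-the-leader argument [13], dyadic blocks [14], and the addition of learners that each have small regret against zero [15].

## 3 Online Fairness: Definitions and Background

There are $n\ge2$ agents. At timeslot $t$, a deterministic policy selects $x_t\in\mathcal X$ and then observes $u_t:\mathcal X\to\mathbb R^n$, whose components are concave. Fix $\alpha>0$; the case $\alpha=0$ is ordinary OCO. Let
$$f(y)=\frac{y^{1-\alpha}-1}{1-\alpha}\quad(f=\log\text{ if }\alpha=1),\qquad F(y)=\sum_i f(y_i),\qquad M(y)=f^{-1}\big(F(y)/n\big).$$
The power mean $M$ is Atkinson's equally distributed equivalent [16]. It is concave, nondecreasing and homogeneous of degree one.

The benchmark $x_\star$ maximizes $F(\frac1T\sum_t u_t(x))$ over $\mathcal X$. We write $u_t$ without an argument for $u_t(x_t)$, and set
$$U_t=\sum_{s\le t}u_s,\quad \bar u=\frac{U_T}{T},\qquad b_t=u_t(x_\star),\quad B_t=\sum_{s\le t}b_s,\quad \bar b=\frac{B_T}T .$$
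We call $(b_t)$ the *benchmark trajectory*. The *fairness regret* on an instance is $\mathfrak R_T=F(\bar b)-F(\bar u)$.

After rescaling the utilities, the assumptions of [1] read as follows.

- **(A1)** $\mathcal X\subset\mathbb R^d$ is convex and compact.
- **(A2)** Utilities take values in $[-1,1]$.
- **(A3)** Supergradients have Euclidean norm at most $L$.
- **(A4)** $\bar b_i\ge a$ for all $i$, for a known $a\in(0,1]$.

Constants $c,C,C_1,\dots$ depend only on $\alpha,n,a,L$ and $\operatorname{diam}\mathcal X$, and not on $d$. Over a short horizon, $\bar u$ can leave the domain of $F$. We therefore write $\mathfrak R_T=O(\varepsilon)$ to mean that $\mathfrak R_T\le C\varepsilon$ whenever $\varepsilon\le c$.

Both policies compute bounded weights $w_t\ge0$ after observing slot $t$, and then take the same primal step. Let $\Gamma_t$ be the matrix whose $i$-th row is a supergradient of $u_{t,i}$ at $x_t$. The step is
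$$x_{t+1}=\Pi_{\mathcal X}\big(x_t+\eta_t\Gamma_t^\top w_t\big),\qquad \eta_t=\operatorname{diam}\mathcal X\Big/\sqrt{\textstyle\sum_{s\le t}\|\Gamma_s^\top w_s\|^2}.\tag{1}$$
No step is taken while the denominator is zero. On linear rewards, this update has regret at most $1.5\operatorname{diam}\mathcal X\,(\sum_{s\le t}\|\Gamma_s^\top w_s\|^2)^{1/2}$ [1, Lemma 3]. By concavity, for every $t\le T$,
$$\sum_{s\le t}w_s\cdot(b_s-u_s)\le\sum_{s\le t}w_s\cdot\Gamma_s(x_\star-x_s)\le C\sqrt t.\tag{2}$$

## 4 Self-Normalized Horizon-Fair (SHF) Policy

Utilities are nonnegative in this section.

### 4.1 Adversarial Model and Impossibility Result

Let $\delta_t=\bar b-b_t$. The budgeted and partitioned severities of [1] are
$$\mathbb V_T=\sum_t\|\delta_t\|_1,\qquad \mathbb W_T=\min_{\{\mathcal T_k\}}\sum_k\Big(\Big\|\sum_{t\in\mathcal T_k}\delta_t\Big\|_1+\frac{|\mathcal T_k|^2}{\min\mathcal T_k}\Big),$$
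where the minimum is over partitions of $\{1,\dots,T\}$ into intervals.

Let $\pi=B_T/\|B_T\|_1$ be the vector of final shares. We define the *cumulative severity* and the *share drift* as
$$\mathbb D_T=\max_{t\le T}\Big\|\sum_{s\le t}\delta_s\Big\|_1,\qquad \mathbb S_T=\max_{t\le T}\big\|B_t-\|B_t\|_1\pi\big\|_1 .$$
The share drift compares each agent's cumulative utility with its final share of the total produced so far. It places no restriction on how fast that total grows. Lemma 1 in the Appendix gives
$$\mathbb S_T\le2\mathbb D_T\le\mathbb V_T,\qquad \mathbb D_T\le\mathbb W_T+2n\sqrt{T\,\mathbb W_T}.\tag{3}$$
Hence the hypothesis $\min\{\mathbb V_T,\mathbb W_T\}=o(T)$ of [1] implies $\mathbb S_T=o(T)$. Our first result shows that the latter condition cannot be relaxed.

**Theorem 1.** *Let $b_1,\dots,b_T\in[0,1]^n$ be any sequence satisfying (A4), with share drift $\mathbb S_T$. There are two instances on $\mathcal X=[0,1]$, with affine utilities valued in $[0,1/a]$, such that:*

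- *the first has benchmark trajectory $(b_t)$;*
- *the second has zero share drift;*
- *every policy has $\mathfrak R_T\ge c\,(\mathbb S_T/T)^2$ on one of them.*

The proof is in Appendix B. It extends the two-scenario argument of [1, Theorem 1] from one trajectory to all trajectories. Consequently, a policy whose regret vanishes on zero-drift instances cannot also succeed on all instances that share a given benchmark trajectory of linear drift.

### 4.2 SHF Policy

OHF is designed to track the weights $\nabla F(U_t/t)$, whose scale depends on the load. SHF replaces the clock $t$ by the welfare accumulated so far. Put $\beta=\min\{\alpha,1\}$ and
$$r=(a/2)^n\ \text{ if }\alpha\ge1,\qquad r=\big(a(1-\alpha)/(3n)\big)^{1/\alpha}\ \text{ if }\alpha<1 .$$
For $z\ge0$, define
$$\omega(z)=\begin{cases}r^{-\alpha}&z\le r,\\ z^{-\alpha}&r\le z\le1/r,\\ r^{\alpha-\beta}z^{-\beta}&z\ge1/r,\end{cases}\qquad \varphi(z)=1+\int_1^z\omega,\qquad \chi(z)=\varphi(z)-z\,\omega(z).$$

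> **Algorithm 1 (SHF).** Choose any $x_1\in\mathcal X$. For $t=1,2,\dots$:
> 1. Play $x_t$, observe the utilities, and update $U_t$.
> 2. Compute $\tau_t=\min\{\tau\ge1:\sum_i\chi(U_{t,i}/\tau)\le0\}$.
> 3. Set $w_{t,i}=\omega(U_{t,i}/\tau_t)$ and apply (1).

Step 2 is a monotone scalar equation. When the truncations are inactive, $\tau_t=M(U_t)$ and $w_t=n\nabla M(U_t)$.

**Theorem 2.** *For nonnegative utilities satisfying (A1)–(A4), SHF attains*
$$\mathfrak R_T=O\left(\frac1{\sqrt T}+\frac{\min\{\mathbb V_T,\ \mathbb W_T,\ \mathbb S_T\log(2+T/\mathbb S_T)\}}{T}\right).$$
*In particular, the regret vanishes whenever $\mathbb S_T=o(T)$.*

The proof is in Appendix C. Homogeneity removes the effect of the load. The remaining error is the share drift times the total variation of the weights, and this variation is logarithmic. The next theorem shows that no policy does better.

**Theorem 3.** *Let $n=2$, $a=0.4$, $L=1$, $T\ge200$ and $0\le\Delta\le T/200$. For each statement below, there is a set $\mathcal X$ of diameter at most $2$ on which every policy admits a nonnegative instance satisfying (A1)–(A4) and that statement.*

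*(a) $\mathbb S_T\le\Delta$ and $\mathfrak R_T\ge c\big(1/\sqrt T+(\Delta/T)\log(2+T/\Delta)\big)$.*

*(b) $\mathbb D_T\le\mathbb V_T\le\Delta$, $\ \mathbb W_T\le\Delta+1+\log T$, and $\mathfrak R_T\ge c\big(1/\sqrt T+\Delta/T\big)$.*

The proof is in Appendix D. For (a), the adversary reveals the final marginal utilities gradually, through a martingale. The dimension of $\mathcal X$ may grow with $T$, which (A1)–(A4) and our dimension-free upper bounds allow.

### 4.3 Adversarial Examples

**Example 1 (Varying load).** Let $b_t=\lambda_tb$ for a fixed vector $b>0$ and arbitrary loads $\lambda_t\ge0$ satisfying (A2) and (A4). Then $\mathbb S_T=0$, and SHF has regret $O(1/\sqrt T)$. For $\lambda_t=t/T$ we have $\mathbb D_T=\Theta(T)$. By (3), both severities of [1] are then linear, and its bound does not vanish.

**Example 2 (Slow oscillation).** Let $b_t=\frac12(1\pm\epsilon,1\mp\epsilon)$, where the sign changes every $P$ slots, $2P$ divides $T$, and $\epsilon=P/T$. Then $\mathbb V_T=P$ and $\mathbb D_T=P^2/T$.

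Also $\mathbb W_T\ge3P/16$. Indeed, intervals shorter than $P/4$ that straddle a sign change cover at most $T/4$ slots. Every other slot costs at least $\epsilon/4$: through the second term of $\mathbb W_T$ if its interval is long, and through the first term otherwise.

For $P\approx T^{3/4}$, the bound of [1] is $T^{-1/4}$. Theorem 2 gives $T^{-1/2}\log T$, and Theorem 4 below gives $T^{-1/2}$.

## 5 Extensions

### 5.1 Signed Utilities and Cumulative Severity

Negative utilities arise in Nash bargaining, where disagreement values are subtracted [1]. We now allow them, and prove a bound that is linear in $\mathbb D_T$.

On $[a/2,1]$, define
$$\tilde f(y)=f(y)-\frac{4(1-nf(a))}{a^2}\,\max\{a-y,0\}^2,$$
and continue $\tilde f$ affinely to a $C^1$ function on $\mathbb R$. Its derivative is $(1/\sigma)$-Lipschitz for a constant $\sigma>0$. Let
$$\tilde F(y)=\sum_i\tilde f(y_i),\qquad\Theta=[1,\tilde f'(a/2)]^n,\qquad\psi(w)=\sup_y\{\tilde F(y)-w\cdot y\}.$$
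By conjugate duality, $\psi$ is $\sigma$-strongly convex on $\Theta$, and $\tilde F(y)=\min_{w\in\Theta}\{\psi(w)+w\cdot y\}$ for all $y\in\mathbb R^n$.

For $z=(z^{(0)},z^{(1)},z^{(2)})\in\mathbb R\times\mathbb R^d\times\mathbb R^n$, define the linear map
$$A_tz=z^{(0)}\big(u_t-\Gamma_t(x_t-x_1)\big)+\Gamma_tz^{(1)}-z^{(2)}.$$
Its norm is at most $K=1+\sqrt n(1+L+L\operatorname{diam}\mathcal X)$.

Time is divided into epochs $\{m,\dots,2m-1\}$ for $m=1,2,4,\dots$. Each *level* $h\in\{1,2,4,\dots,m\}$ splits the epoch into blocks of length $h$, and has parameter $\mu_h=\frac{\sigma}{30}(m/h)^{3/4}$.

> **Algorithm 2 (MHF).** Choose any $x_1\in\mathcal X$. At the start of each epoch, set every $z^h=0$. Set every $\theta^h$ to the average of $w_t$ over the previous epoch (any point of $\Theta$ in the first epoch). In slot $t$:
> 1. Play $x_t$, observe the utilities, and compute
> $$w_t=\arg\min_{w\in\Theta}\ \psi(w)+w\cdot\Big(u_t-\sum_hA_tz^h\Big)+\sum_h\frac{\mu_h}2\|w-\theta^h\|^2 .$$
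> 2. Apply (1).
> 3. For each level $h$ whose block $I$ ends at $t$, update, in this order,
> $$\theta^h\leftarrow\arg\min_{\theta\in\Theta}\sum_{s\in I}\Big(\theta\cdot A_sz^h+\frac{\mu_h}2\|\theta-w_s\|^2\Big),\qquad z^h\leftarrow z^h+\frac{\mu_h}{2K^2h}\sum_{s\in I}A_s^\top(\theta^h-w_s).$$

With running sums, a slot costs $O(nd\log(t+1))$ operations, $n$ scalar convex minimizations and one projection onto $\mathcal X$.

**Theorem 4.** *Under (A1)–(A4), MHF attains $\mathfrak R_T=O\big(1/\sqrt T+\mathbb D_T/T\big)$.*

The proof is in Appendix E, and Theorem 3(b) shows that the rate is optimal. Each level learns to have the benchmark's perturbations priced by the slow weights $\theta^h$, so that they cancel within blocks. The analysis selects one level per epoch, and the other levels cost nothing.

### 5.2 Unrestricted Adversaries

Without any restriction on the drift, one can still ask for a fraction of the benchmark's welfare.

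**Theorem 5.** *Consider nonnegative utilities satisfying (A1)–(A4).*

*(a) If $\alpha<1$, SHF satisfies $M(\bar u)\ge(1-\alpha)M(\bar b)-C/\sqrt T$ on every instance.*

*(b) Let $\alpha>0$ and $\rho>\max\{1-\alpha,0\}$. There are $n$, $a$ and $\mathcal X$ such that, for every multiple $T$ of $n$, every policy has $M(\bar u)\le\rho M(\bar b)$ on some instance with linear utilities.*

The proof is in Appendix F. Since $\sum_iy_i^{1-\alpha}=nM(y)^{1-\alpha}$, the fraction $1-\alpha$ corresponds exactly to the factor $(1-\alpha)^{-(1-\alpha)}$ of [2]. For $\alpha\ge1$, no positive fraction is attainable uniformly in $n$.

## 6 Conclusion and Future Work

We identified sublinear share drift as the threshold for vanishing fairness regret. We also determined the optimal regret, up to constants, in terms of share drift and of cumulative severity.

Three questions remain open. First, we do not know whether a single policy attains Theorems 2 and 4 together. In particular, Theorem 4 covers every adversary admitted in [1], but its bound can exceed $\mathbb W_T/T$ on some instances. Second, we do not know whether the logarithm in Theorem 3(a) persists in fixed dimension. Third, Theorem 5 does not give the best approximation factor for a fixed number of agents.

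## References

[1] T. Si Salem, G. Iosifidis, G. Neglia. Enabling long-term fairness in dynamic resource allocation. *POMACS* 6(3), 2022. arXiv:2208.05898.

[2] A. Sinha, A. Joshi, R. Bhattacharjee, C. Musco, M. Hajiesmaili. No-regret algorithms for fair resource allocation. *NeurIPS*, 2023.

[3] F. Aslan, G. Iosifidis, J. A. Ayala-Romero, A. Garcia-Saavedra, X. Costa-Perez. Fair resource allocation in virtualized O-RAN platforms. *POMACS* 8(1), 2024.

[4] L. Liao, Y. Gao, C. Kroer. Nonstationary dual averaging and online fair allocation. arXiv:2202.11614.

[5] Z. Yang, L. Liao, Y. Gao, C. Kroer. Online fair allocation with best-of-many-worlds guarantees. arXiv:2408.02403.

[6] N. R. Devanur, K. Jain. Online matching with concave returns. *STOC*, 2012.

[7] Z. Huang, C. S. Lee, X. Shu, Z. Wang. The long arm of Nashian allocation in online $p$-mean welfare maximization. *ICALP*, 2025.

[8] S. Banerjee, R. N. Deo-Campo Vuong, R. Kleinberg. Majorization minimax optimality: a new analysis paradigm for online resource allocation. arXiv:2612.04735. See also arXiv:2603.26893.

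[9] R. M. Karp, U. V. Vazirani, V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.

[10] S. Agrawal, N. R. Devanur. Bandits with concave rewards and convex knapsacks. *EC*, 2014.

[11] M. Braverman, J. Liu, J. Mao, J. Schneider, E. Xue. A new benchmark for online learning with budget-balancing constraints. arXiv:2503.14796.

[12] M. Braverman, J. Liu, J. Mao, J. Schneider, E. Xue. Optimally pacing budget spending and learning. arXiv:2610.11074.

[13] A. Kalai, S. Vempala. Efficient algorithms for online decision problems. *JCSS* 71(3), 2005.

[14] A. Daniely, A. Gonen, S. Shalev-Shwartz. Strongly adaptive online learning. *ICML*, 2015.

[15] A. Cutkosky. Combining online learning guarantees. *COLT*, 2019.

[16] A. B. Atkinson. On the measurement of inequality. *J. Economic Theory* 2(3), 1970.

## A Technical Lemmas

### A.1 Comparison of the Severity Measures

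**Lemma 1.**

*(a) For nonnegative utilities, $\|B_t-\|B_t\|_1\pi\|_1\le2\min_{\lambda\in\mathbb R}\|B_t-\lambda\bar b\|_1$. Hence $\mathbb S_T\le2\mathbb D_T$.*

*(b) For utilities of either sign, $2\mathbb D_T\le\mathbb V_T$ and $\|\sum_{s\le t}\delta_s\|_1\le\mathbb W_T+2n\sqrt{t\,\mathbb W_T}$.*

*Proof.* (a) The linear map $y\mapsto y-(\sum_iy_i)\pi$ annihilates $\bar b$ and has $\ell_1$ operator norm at most $2$. Taking $\lambda=t$ gives the second claim.

(b) Since $\sum_t\delta_t=0$, each partial sum is the negative of the complementary sum, so $2\mathbb D_T\le\mathbb V_T$. In an optimal partition, the intervals that end before $t$ contribute at most $\mathbb W_T$. The interval containing $t$ has length at most $\sqrt{t\,\mathbb W_T}$, and $\|\delta_s\|_1\le2n$. ∎

### A.2 The Weights of SHF

The function $\varphi$ is concave and increasing. It satisfies $\varphi\ge1+f$, with equality on $[r,1/r]$.

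Since $\chi'(z)=-z\omega'(z)$, the function $\chi$ is nondecreasing. It is a negative constant on $[0,r]$, equals $\alpha f$ on $[r,1/r]$, and tends to infinity because $\beta\le1$. In particular, $\tau_t$ is well defined.

Put $H(y,\tau)=\tau\sum_i\varphi(y_i/\tau)$. Bounding $\varphi$ by its tangents gives, for all $y,z\in\mathbb R^n_{\ge0}$ and $\tau>0$,
$$H(y,\tau)\le\sum_i\omega(z_i)y_i+\tau\sum_i\chi(z_i),\qquad\text{with equality at }z=y/\tau.\tag{4}$$
Write $z_t=U_t/\tau_t$, $N_t=1+\|U_t\|_1$ and $\tau_0=1$.

**Lemma 2.** *For nonnegative utilities, the following hold.*

*(a) $\tau_t$ is nondecreasing, $\tau_t\le t$ for $t\ge1$, and $z_{t,i}\le R$ for a constant $R\ge1$. Hence $\omega(R)\le w_{t,i}\le r^{-\alpha}$. If $\tau_t>1$, then $\sum_i\chi(z_{t,i})=0$.*

*(b) $w_t\cdot\bar b\ge nM(\bar b)$.*

*(c) $\|w_t-w_{t-1}\|_\infty\le C(N_t-N_{t-1})/N_t$.*

*(d) $\sum_{t\le T}w_t\cdot u_t\le H(U_T,\tau_T)+C$.*

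*Proof.* (a) Both $U_t$ and $\chi$ are nondecreasing, so $\tau_t$ is too. The value $\tau=t$ is feasible because $\chi(1)=0$. Feasibility gives $\chi(z_{t,i})\le-(n-1)\chi(0)$, which bounds $z_{t,i}$. The last claim follows from continuity and the minimality of $\tau_t$.

(b) Since $\varphi\ge1+f$, we have $H(\bar b,M(\bar b))\ge nM(\bar b)$. Now apply (4) with $z=z_t$.

(c) Let $\epsilon=N_t-N_{t-1}$, so $u_{t,i}\le\epsilon$. Then
$$\frac{U_{t,i}}{\tau_{t-1}+\epsilon/r}\le\frac{U_{t-1,i}+\epsilon}{\tau_{t-1}+\epsilon/r}\le\max\{z_{t-1,i},r\}.$$
As $\chi$ is constant on $[0,r]$, the value $\tau_{t-1}+\epsilon/r$ is feasible at time $t$. Thus $\tau_t-\tau_{t-1}\le\epsilon/r$, and
$$|z_{t,i}-z_{t-1,i}|=\frac{|u_{t,i}-z_{t-1,i}(\tau_t-\tau_{t-1})|}{\tau_t}\le\frac{(1+R/r)\epsilon}{\tau_t}.$$
Finally, $N_t\le(1+nR)\tau_t$ and $\omega$ is Lipschitz.

(d) Apply (4) with $z=z_t$ at times $t-1$ and $t$:
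$$H(U_t,\tau_t)-H(U_{t-1},\tau_{t-1})\ge w_t\cdot u_t+(\tau_t-\tau_{t-1})\sum_i\chi(z_{t,i}).$$
The last term is zero by (a). Sum over $t$. ∎

**Lemma 3.** *Let $p=1-\alpha>0$. For $T\ge C$, SHF satisfies $H(U_T,\tau_T)=nM(U_T)$ and $M(U_T)\ge pM(B_T)-C\sqrt T$.*

*Proof.* In this case $w_{t,i}=\max\{z_{t,i},r\}^{-\alpha}$ and $\chi(z)=\alpha f(\max\{z,r\})$. Define
$$\gamma_t=\big(\tau_T/\max\{\tau_t,\,r\tau_T/R\}\big)^\alpha .$$
This sequence is nonincreasing and at most $(R/r)^\alpha$. Summation by parts in (2) therefore gives $\sum_t\gamma_tw_t\cdot(b_t-u_t)\le C\sqrt T$. We claim that
$$w_{T,i}\le\gamma_tw_{t,i}\le(\tau_T/U_{t,i})^\alpha .$$
The right inequality is immediate. For the left one, suppose first that $\tau_t\ge r\tau_T/R$. Then $\gamma_tw_{t,i}=(\tau_T/\max\{U_{t,i},r\tau_t\})^\alpha\ge w_{T,i}$, by monotonicity of $U_t$ and $\tau_t$. Otherwise $\gamma_tw_{t,i}\ge(R/r)^\alpha R^{-\alpha}=r^{-\alpha}\ge w_{T,i}$.

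Next, $\sum_tu_{t,i}U_{t,i}^{-\alpha}\le U_{T,i}^p/p$, where terms with $u_{t,i}=0$ are omitted. Also $\sum_i\chi(z_{T,i})\le0$ implies $\sum_iz_{T,i}^p\le n$. Together, these give
$$w_T\cdot B_T\le\frac{\tau_T^\alpha}p\sum_iU_{T,i}^p+C\sqrt T\le\frac{n\tau_T}p+C\sqrt T.\tag{5}$$
By Lemma 2(b), $\tau_T\ge pM(B_T)-C\sqrt T$, so $\tau_T>1$ for large $T$.

Since $\tau_T\le T$ and $B_{T,i}\ge aT$, inequality (5) also gives $w_{T,i}\le2n/(ap)<r^{-\alpha}$ for large $T$. Hence every $z_{T,i}>r$, and Lemma 2(a) yields $\sum_if(z_{T,i})=0$. This means $\tau_T=M(U_T)$ and $H(U_T,\tau_T)=n\tau_T$. ∎

## B Proof of Theorem 1

Assume $\mathbb S_T>0$. Let $w=\nabla F(\bar b)$ and
$$y_t=\frac{w\cdot b_t}{w\cdot\bar b}\,\bar b\in[0,1/a]^n .$$
Then $w\cdot y_t=w\cdot b_t$ and $\sum_ty_t=B_T$. Let $s$ attain the maximum in $\mathbb S_T$, and put $E=\sum_{t\le s}(y_t-b_t)$. By Lemma 1(a), $\|E\|_1\ge\mathbb S_T/2$.

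In both instances, $u_t(x)=(1-x)b_t+xy_t$ for $t\le s$. Afterwards, $u_t\equiv b_t$ in the first instance and $u_t\equiv y_t$ in the second.

For a sequence of decisions, let $Z=\sum_{t\le s}x_t(y_t-b_t)$. The total utility is $B_T+Z$ in the first instance and $B_T+Z-E$ in the second. Both $Z$ and $E$ are orthogonal to $w$. Since $F$ is strongly concave on $(0,1/a]^n$, the objective is below $F(\bar b)$ by at least $c\|Z\|^2/T^2$ and $c\|Z-E\|^2/T^2$, respectively.

A static decision $x$ gives $Z=xE$. The unique benchmarks are therefore $x_\star=0$ and $x_\star=1$. Their trajectories are $(b_t)$ and $(y_t)$, and the latter has zero share drift.

A policy produces the same $Z$ in both instances, and $\max\{\|Z\|,\|Z-E\|\}\ge\|E\|/2$. ∎

## C Proof of Theorem 2

Let $y_1,\dots,y_T$ be any nonnegative multiples of $\bar b$ that sum to $B_T$. Lemma 2(b) gives $\sum_tw_t\cdot y_t\ge nM(B_T)$. With (2) and Lemma 2(d), we obtain
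$$H(U_T,\tau_T)\ge nM(B_T)-\Sigma-C\sqrt T,\qquad\Sigma=\sum_tw_t\cdot(y_t-b_t).\tag{6}$$
Inequality (2) and the bounds on the weights also give, for every $t$,
$$\|B_t\|_1\le C_1(N_t+\sqrt t).\tag{7}$$
We bound $\Sigma$ in three ways.

**Bound 1.** With $y_t=\bar b$, we have $\Sigma=\sum_tw_t\cdot\delta_t\le r^{-\alpha}\mathbb V_T$.

**Bound 2.** Keep $y_t=\bar b$, and note that $\mathbb W_T\ge1$. Lemma 1(b) gives $\|B_t\|_1\ge nat-\mathbb W_T-2n\sqrt{t\,\mathbb W_T}$. By (7), there is a constant $C_2$ such that $N_t\ge ct$ for all $t\ge t_0=C_2\mathbb W_T$. For these $t$, Lemma 2(c) gives $\|w_t-w_{t-1}\|_\infty\le C/t$.

Take an optimal partition. The intervals starting before $t_0$ cover at most $t_0+\sqrt{t_0\mathbb W_T}=O(\mathbb W_T)$ slots. An interval starting at $s\ge t_0$ contributes
$$w_s\cdot\sum_{t\in\mathcal T_k}\delta_t+\sum_{t\in\mathcal T_k}(w_t-w_s)\cdot\delta_t\le r^{-\alpha}\Big\|\sum_{t\in\mathcal T_k}\delta_t\Big\|_1+C\frac{|\mathcal T_k|^2}s .$$
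Hence $\Sigma\le C\,\mathbb W_T$.

**Bound 3.** Take $y_t=\|b_t\|_1\pi$. The partial sums of $y_t-b_t$ then have $\ell_1$ norm at most $\mathbb S_T$. Let $t_0\in\{0,\dots,T\}$ be the last time with $\|B_{t_0}\|_1\le C_1\sqrt T+\mathbb S_T$. The slots up to $t_0$ contribute at most $r^{-\alpha}\|B_{t_0}\|_1$.

If $t_0<T$, then (7) gives $N_{t_0+1}\ge\mathbb S_T/C_1$. By summation by parts and Lemma 2(c), the remaining slots contribute at most
$$C\,\mathbb S_T\Big(1+\sum_{t=t_0+2}^T\frac{N_t-N_{t-1}}{N_t}\Big)\le C\,\mathbb S_T\Big(1+\log\frac{N_T}{N_{t_0+1}}\Big).$$
Since $N_T\le1+nT$, we get $\Sigma\le C\sqrt T+C\,\mathbb S_T\log(2+T/\mathbb S_T)$.

**From $H$ to the regret.** Let $\varepsilon$ be the expression inside $O(\cdot)$ in the theorem, and assume that it is below a small constant. We have shown that $H(U_T,\tau_T)\ge nM(B_T)-CT\varepsilon$. We claim that $H(U_T,\tau_T)\le nM(U_T)$. For $\alpha<1$, this is Lemma 3.

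For $\alpha\ge1$, put $y_i=\max\{U_{T,i},rT\}$. Then $z=y/M(y)$ lies in $[r,1/r]^n$, with $\sum_i\chi(z_i)=0$ and $\sum_iz_i^{1-\alpha}=n$. By (4),
$$H(U_T,\tau_T)\le H(y,\tau_T)\le nM(y).$$
Hence $M(y)>aT/2$. If $y\ne U_T$, some $y_i$ equals $rT$. Comparison with the geometric mean would then give $M(y)\le r^{1/n}T=aT/2$, a contradiction. So $y=U_T$, which proves the claim.

Therefore $M(\bar u)\ge M(\bar b)-C\varepsilon\ge a/2$. Since $F=nf\circ M$ and $f$ is Lipschitz on $[a/2,1]$, we conclude that $\mathfrak R_T\le C\varepsilon$. ∎

## D Proof of Theorem 3

It suffices to obtain each term separately, because the larger term is at least half of the sum. For $\Delta<3$, the term $1/\sqrt T$ dominates up to a constant.

**The term $1/\sqrt T$.** Let $\mathcal X$ be the unit ball of $\mathbb R^T$. Both agents have utility $\frac12+\frac14(s_tx^{(t)}-1/\sqrt T)$, where the sign $s_t\in\{\pm1\}$ is chosen so that $s_tx_t^{(t)}\le0$.

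The benchmark $x_\star=(s_1,\dots,s_T)/\sqrt T$ earns exactly $\frac12$ in every slot. Hence $\mathbb V_T=\mathbb D_T=\mathbb S_T=0$ and $\mathbb W_T\le1+\log T$. The policy earns at most $\frac12-\frac1{4\sqrt T}$ per slot, so $\mathfrak R_T\ge\frac1{2\sqrt T}$.

**The term $\Delta/T$.** Let $\ell=\lfloor\Delta/3\rfloor$, $\epsilon=\ell/T$ and $\mathcal X=[-1,1]$. In the first $\ell$ slots, $u_t(x)=\frac12(1+x,1-x)$. In the remaining slots, the utility is always $(\frac12,1)$ or always $(1,\frac12)$.

Let $\bar x$ be the average of the first $\ell$ decisions. In the first scenario, the average utility is $(\frac12+\frac{\epsilon\bar x}2,\ 1-\frac\epsilon2-\frac{\epsilon\bar x}2)$. The derivative of the objective in $\bar x$ is at least $\frac\epsilon2(f'(9/16)-f'(7/8))=c\epsilon$. Thus $x_\star=1$ and $\mathfrak R_T\ge c\epsilon(1-\bar x)$. By symmetry, the second scenario gives $\mathfrak R_T\ge c\epsilon(1+\bar x)$. One of these bounds is at least $c\epsilon$.

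In both scenarios $\mathbb V_T=3\ell(1-\epsilon)\le\Delta$. The partition into singletons gives $\mathbb W_T\le\Delta+1+\log T$.

**The logarithmic term.** Set
$$N=\big\lfloor(T/(200\Delta))^{2/3}\big\rfloor,\qquad h=\lfloor T/(4N)\rfloor,\qquad\lambda=\Delta/(4h).$$
Then $N\ge1$, $h\ge T/(8N)$ and $\lambda\sqrt N\le1/100$. For $|\xi|,|m|\le\xi_0$, define
$$v(\xi)=\tfrac12\big((1+\xi)^{-1/\alpha},(1-\xi)^{-1/\alpha}\big),\qquad e(m)=(1-m,-1-m),$$
$$q(\xi,m)=\frac{8(v_1(\xi)-v_2(\xi))}{(1-m)v_2(\xi)+(1+m)v_1(\xi)} .$$
These functions satisfy two identities:

- the vector $(8,8)+q(\xi,m)e(m)$ is parallel to $v(\xi)$;
- $\nabla F(v(\xi))\cdot e(m)=2^{\alpha+1}(\xi-m)$.

Choose $\xi_0\le1/2$, depending only on $\alpha$, so that $v(\xi)\in[0.45,0.55]^2$ and $|q|\le1$. Let $\Lambda\ge1$ be a Lipschitz constant of $q$ in $\xi$, and put $\gamma=1/(8\Lambda)$.

*The martingale.* Draw independent uniform signs $s_1,\dots,s_N$, and set
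$$m_0=0,\qquad m_k=m_{k-1}+\frac\gamma k(\xi_0-|m_{k-1}|)s_k,\qquad\xi=m_N .$$
This martingale stays in $[-\xi_0,\xi_0]$. Orthogonality of its increments gives $\mathbb E(\xi-m_{k-1})^2\le2\gamma^2\xi_0^2/k$ and $\mathbb E|m_{k-1}|\le\xi_0/2$. Hence $\mathbb E[(\xi-m_{k-1})s_k]\ge\gamma\xi_0/(2k)$.

Put $y_k=s_k+q(\xi,m_{k-1})$. Subtracting $q(m_{k-1},m_{k-1})$ from $y_k$ does not change the following expectation, so
$$\mathbb E[(\xi-m_{k-1})y_k]\ge\frac{\gamma\xi_0}{2k}-\frac{2\Lambda\gamma^2\xi_0^2}k\ge\frac{\gamma\xi_0}{4k}.\tag{8}$$

*The instance.* Let $\mathcal X=[-1/\sqrt N,1/\sqrt N]^N$ and $x^\circ=(y_1,\dots,y_N)/(2\sqrt N)\in\mathcal X$. There are $N$ phases of $h$ slots each. In phase $k$,
$$u_t(x)=\lambda\big[(8,8)+2\sqrt N\,x^{(k)}e(m_{k-1})-s_{k-1}e(m_{k-2})\big],$$
where the last term is absent for $k=1$. These utilities lie in $[0,1/8]$ and are $0.03$-Lipschitz.

In the remaining slots, of which there are at least $3T/4$, let
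$$u_t(x)=g-\tfrac1{10}\|x-x^\circ\|\,(1,1).$$
The constant vector $g$ is chosen so that $x^\circ$ has average utility $v(\xi)$ over the horizon. Then $g\in[0.45,0.74]^2$, so these utilities lie in $[0,1]$.

For both agents, moving away from $x^\circ$ loses more in the final slots than it can gain in the phases. Therefore $x_\star=x^\circ$ and $\bar b=v(\xi)$.

*The drift.* In phase $k$, the vector $b_t$ is a multiple of $\bar b$ plus $\lambda(s_ke(m_{k-1})-s_{k-1}e(m_{k-2}))$. These extra terms telescope, and $\|e(m)\|_1=2$. So during the phases, $B_t$ is within $\ell_1$ distance $2\lambda h$ of the line $\mathbb R\bar b$. Afterwards $B_t$ moves along a segment to $T\bar b$, so the same bound holds. By Lemma 1(a), $\mathbb S_T\le4\lambda h=\Delta$.

*The regret.* Concavity gives $T\mathfrak R_T\ge\nabla F(\bar b)\cdot(B_T-U_T)$. The final slots contribute nonnegatively to the right side. A slot in phase $k$ contributes
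$$2^{\alpha+1}\lambda(\xi-m_{k-1})\big(y_k-2\sqrt N\,x_t^{(k)}\big).$$
The decision $x_t$ depends only on $s_1,\dots,s_{k-1}$, so its term has mean zero. By (8),
$$T\,\mathbb E\,\mathfrak R_T\ge c\lambda h\sum_{k\le N}\frac1k\ge c\Delta\log(2+T/\Delta).$$
Some choice of signs attains this bound. ∎

## E Proof of Theorem 4

Let $D=\max\{\mathbb D_T,1\}$. Choose $w\in\Theta$ such that $T\tilde F(\bar u)=\sum_t(\psi(w)+w\cdot u_t)$. In the analysis only, close any unfinished block at time $T$ by applying Step 3 to it.

**The comparator.** Put $z_\star=(1,x_\star-x_1,\bar b)$, so that $\|z_\star\|\le C$. By concavity, coordinatewise,
$$A_tz_\star=u_t+\Gamma_t(x_\star-x_t)-\bar b\ge-\delta_t.\tag{9}$$
Using (2) and $\psi(w_t)+w_t\cdot\bar b\ge\tilde F(\bar b)=F(\bar b)$, we obtain
$$\sum_t\big(\psi(w_t)+w_t\cdot u_t\big)\ge TF(\bar b)+\sum_tw_t\cdot A_tz_\star-C\sqrt T.\tag{10}$$

**One epoch.** Fix an epoch with parameter $m$, and let $J$ be its set of slots up to $T$. For a level $h$, use the following notation, with the index $h$ suppressed where convenient:

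- $I_1,\dots,I_q$ are its blocks, and $\kappa_h=\mu_hh$;
- $z_k$ is the value of $z^h$ during $I_k$;
- $\theta_k$ is the value of $\theta^h$ computed at the end of $I_k$, and $\theta_0$ is the initial value, common to all levels.

The objective defining $w_t$ is $(\sigma+\sum_h\mu_h)$-strongly convex. Comparing its minimizer with $w$ gives
$$\begin{aligned}\psi(w)+w\cdot u_t\ge{}&\psi(w_t)+w_t\cdot u_t+\tfrac\sigma2\|w-w_t\|^2\\&+\sum_h\Big[(w-w_t)\cdot A_tz_k+\tfrac{\mu_h}2\big(\|w-w_t\|^2+\|w_t-\theta_{k-1}\|^2-\|w-\theta_{k-1}\|^2\big)\Big],\end{aligned}$$
where $I_k$ is the level-$h$ block containing $t$. Similarly, the definition of $\theta_k$ gives
$$\sum_{t\in I_k}\Big[w\cdot A_tz_k+\tfrac{\mu_h}2\|w-w_t\|^2\Big]\ge\sum_{t\in I_k}\Big[\theta_k\cdot A_tz_k+\tfrac{\mu_h}2\big(\|w_t-\theta_k\|^2+\|w-\theta_k\|^2\big)\Big].$$
Substitute the second inequality into the sum of the first over $J$. The terms $\|w-\theta_k\|^2$ telescope, and a shorter last block leaves only a nonnegative remainder. We get
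$$\sum_{t\in J}\big(\psi(w)+w\cdot u_t\big)\ge\sum_{t\in J}\Big(\psi(w_t)+w_t\cdot u_t+\tfrac\sigma2\|w-w_t\|^2\Big)+\sum_h\Big(Q_h-\tfrac{\kappa_h}2\|w-\theta_0\|^2\Big),\tag{11}$$
where
$$Q_h=\sum_k\sum_{t\in I_k}\Big[(\theta_k-w_t)\cdot A_tz_k+\tfrac{\mu_h}2\|w_t-\theta_{k-1}\|^2+\tfrac{\mu_h}2\|w_t-\theta_k\|^2\Big]+P_h .$$
Here $P_h=\frac{\kappa_h}2\|w-\theta_q\|^2$ if the epoch is complete, and $P_h=0$ otherwise.

**One level.** Let $g_k=\sum_{t\in I_k}A_t^\top(\theta_k-w_t)$ and $\eta=\mu_h/(2K^2h)$. Then $z_1=0$ and $z_{k+1}=z_k+\eta g_k$. Expanding $\|z_{k+1}-z\|^2$ shows that, for every $z$,
$$\sum_kg_k\cdot z_k\ge\sum_kg_k\cdot z-\frac{\|z\|^2}{2\eta}-\frac\eta2\sum_k\|g_k\|^2 .$$
By Cauchy–Schwarz, $\frac\eta2\|g_k\|^2\le\frac{\mu_h}4\sum_{t\in I_k}\|w_t-\theta_k\|^2$. Taking $z=0$ therefore gives $Q_h\ge0$.

Now take $z=z_\star$, and use $\frac12\|y\|^2+\frac14\|y'\|^2\ge\frac16\|y-y'\|^2$. This gives
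$$Q_h\ge\sum_k\sum_{t\in I_k}(\theta_k-w_t)\cdot A_tz_\star-\frac{Ch^2}{\kappa_h}+\frac{\kappa_h}6\sum_{k:\,|I_k|=h}\|\theta_k-\theta_{k-1}\|^2+P_h.\tag{12}$$

**Summing the epochs.** We have
$$\sum_h\kappa_h=\frac{\sigma m}{30}\sum_h(h/m)^{1/4}\le\frac{\sigma m}4 .$$
The previous epoch has $m/2$ slots, and its average weight is $\theta_0$. By Jensen's inequality, its terms $\frac\sigma2\|w-w_t\|^2$ in (11) sum to at least $\frac{\sigma m}4\|w-\theta_0\|^2$. This is enough to reverse the sign of the last term of (11) in the current epoch. For the first epoch, the reversal costs $O(1)$.

Combining this with (10) and $\sum_tw\cdot\delta_t=0$ yields
$$T\big(\tilde F(\bar u)-F(\bar b)\big)\ge-C\sqrt T+\sum_mE_m,$$
where
$$E_m=\sum_{t\in J}\big(w_t\cdot A_tz_\star+w\cdot\delta_t\big)+\sum_h\Big(Q_h+\tfrac{\kappa_h}2\|w-\theta_0\|^2\Big).$$

If $m<D$, then $Q_h\ge0$ gives $E_m\ge-Cm$. These epochs cost $O(D)$ in total.

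If $m\ge D$, keep only the level with $h\le(D^2m)^{1/3}<2h$, and apply (12) to it. Since $\theta_k\ge0$, inequality (9) shows that the linear terms sum to at least
$$\sum_k(w-\theta_k)\cdot\sum_{t\in I_k}\delta_t\ge-D\Big(\|w-\theta_0\|+\sum_{k=1}^q\|\theta_k-\theta_{k-1}\|+\|w-\theta_q\|\Big).$$
The last step is summation by parts, using that all partial sums of $\delta_t$ have norm at most $D$.

There are $q+2\le3m/h$ norms in this bracket. Each also appears squared in the lower bound on $E_m$, with coefficient at least $\kappa_h/6$. The only exceptions are at most two norms in the last epoch, and they cost at most $2D\operatorname{diam}\Theta$. Since $Ds-\kappa_hs^2/6\le3D^2/(2\kappa_h)$ for all $s$, apart from these exceptions we have
$$-E_m\le C\,\frac{h^2+D^2m/h}{\kappa_h}\le C\,\frac{h^{7/4}}{m^{3/4}}\le CD\Big(\frac Dm\Big)^{1/6}.$$
Summing over the powers of two $m\ge D$ gives $O(D)$. Hence
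$$\tilde F(\bar u)\ge F(\bar b)-C\big(1/\sqrt T+\mathbb D_T/T\big).$$

**From $\tilde F$ to the regret.** When this error is below $1$, we have $\tilde F(\bar u)>nf(a)-1$. By construction, $\tilde f(a/2)\le nf(a)-1$, and $\tilde f$ is increasing and nonpositive on $(-\infty,1]$. So every $\bar u_i$ exceeds $a/2$. There $f\ge\tilde f$, and thus $F(\bar u)\ge\tilde F(\bar u)$. ∎

## F Proof of Theorem 5

Part (a) is Lemma 3. Bounded values of $T$ are absorbed in $C$.

For (b), let $p=1-\alpha$. Choose $\nu>0$ with $1/\nu<\rho$ and $\nu p\le1$, and put $s_k=k^{-\nu}$. Let $\mathcal X$ be the product of $n$ probability simplices over the agents. Draw a uniformly random ordering $i_1,\dots,i_n$ of the agents.

There are $n$ phases of $T/n$ slots, run in the order $k=n,\dots,1$. In phase $k$, the agents $i_1,\dots,i_k$ are active. An active agent $i$ has utility $s_kx_{k,i}$, and the others have utility zero.

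The average utility function does not depend on $T$, apart from the labeling of the agents. Its maximizer gives every agent positive utility, because $f'(0+)=\infty$. So (A4) holds with a constant $a$. Assigning simplex $k$ to agent $i_k$ shows that $M(\bar b)\ge M(s)/n$.

Fix $k\le j$. Given everything revealed through phase $j$, the agent $i_k$ is uniform among the $j$ active agents. Hence
$$\mathbb E\,\bar u_{i_k}\le\frac1n\sum_{j\ge k}\frac{s_j}j\le\frac{\rho_ks_k}n,\qquad\rho_k=\frac1\nu+\frac1k .$$
Since $M$ is symmetric, concave and nondecreasing, $\mathbb E\,M(\bar u)\le M((\rho_ks_k)_k)/n$.

The ratio $M((\rho_ks_k)_k)/M(s)$ is the power mean of order $p$ of the numbers $\rho_k$, with weights proportional to $k^{-\nu p}$. It is at most the corresponding arithmetic mean. That mean tends to $1/\nu$ as $n\to\infty$, because $\sum_kk^{-\nu p}$ diverges. For large $n$, some ordering therefore gives $M(\bar u)<\rho M(\bar b)$.

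The model of [2] additionally requires every agent to have a nonzero demand in every slot. Giving inactive agents a sufficiently small positive coefficient meets this requirement, and preserves the strict inequality by continuity. ∎
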